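# Polarization entanglement with highly non-degenerate photon pairs free of walk-off at every wavelength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose an entangled photon source (EPS) for highly non-degenerate photon pairs in which the spatial and temporal walk-offs of birefringent beam displacers cancel identically. Three equal displacers, plane mirrors and one Type-0 crystal form a folded Sagnac loop, with a symmetry plane that exchanges horizontal and vertical polarization. The loop contains no waveplate and no compensator. We show that the fiber-coupled polarization state is the same Bell state for all pump, signal and idler wavelengths, all uniform temperatures and all poling profiles. By comparison, chirping the crystal to broaden the spectrum $B$-fold limits a single-pass Sagnac source with delay compensation to a visibility of $B^{-1/2}$. We also show that three displacer passes per arm is the minimum for a loop of mirrors and equal displacers. For stated fabrication errors and a 523.6 nm pump, the calculated phase error allows a visibility of at least 99.5% for any idler spectrum within 1260–1675 nm, with no dispersion tuning. The results are theoretical, and no measurement is reported.

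## I. Introduction

Entanglement-based quantum key distribution between a satellite and a fiber network calls for one photon near 800 nm and one at a telecom wavelength [1,2]. Beam displacers are attractive for such sources because they separate polarizations cleanly over a wide spectral range [3–5]. Their displacement and delay depend on wavelength, however, so the down-converted photons do not undo what the pump acquired.

Oh and Jennewein [1] corrected both walk-offs with a pair of calcite wedges in each output beam, and measured a visibility of 97.1%. The wedges are set for one choice of wavelengths, and the authors estimate a remaining thermal phase of $0.052\pi$. Other sources use a separate displacer for each color [6–8]. The most recent, by Chua *et al.* [8], adds three compensators and has a design phase variance of $0.007\ \mathrm{rad}^2$ over a 5 nm pump window and a 60 nm idler window. Double displacement [9] and Savart plates [10] balance the delays, but their displacement is still chromatic.

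The closest earlier design is the three-color Sagnac source of Hentschel *et al.* [11]. It uses a custom Glan–Thompson prism, a calcite block and two periscopes to avoid angular dispersion and balance the group delays over a wide range. Its two arms contain different reflections, whose wavelength-dependent phases are treated as a constant. Its crystal is also crossed in opposite directions by the two alternatives, which matters once the poling is chirped.

We present a scheme in which the two alternatives have identical amplitudes, including reflection phases, losses, diffraction and the poling profile. We borrow the Savart plate from Refs. [9,10], polarization rotation by mirrors from Refs. [5,11], and the double pass through the crystal from folded sources [12,13]. The new elements are a geometry in which the two arms are exact mirror images, and a shared third displacer that removes the chromatic displacement inside the loop.

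## II. Scheme to Generate Polarization Entanglement by Mirror Symmetry

All three fields use a common port on the $z$ axis, with $H=\hat x$ and $V=\hat y$. Let $\sigma$ be the reflection in the plane $x=y$, and define $\hat d=(\hat x+\hat y)/\sqrt2$ and $\hat m=(\hat x-\hat y)/\sqrt2$. The reflection exchanges $H$ and $V$, reverses $\hat m$, and leaves $\hat d$ and $\hat z$ unchanged.

The plates P1, P2 and P3 are equal displacers, each shifting an extraordinary (e) ray by $D(\omega)$. Table I follows the $H$ beam. After P2, the $V$ beam follows the mirror image of this path.

**Table I.** Layout of the interferometer. The lengths $a$ and $g$ are free.

| Element | Orientation | $H$ beam after the element |
|---|---|---|
| Savart plate P1, P2 | P1 shifts $H$ by $D\hat x$; P2 shifts $V$ by $D\hat y$ | along $\hat z$ at $(x,y)=(D,0)$ |
| Knife-edge mirror K1 | faces in the planes $z=x$ and $z=y$ | along $\hat x$ at height $z=D$, polarized along $\hat z$ |
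| Mirrors M, M′ | parallel to $\hat z$, at $(a,0)$ and $(0,a)$ | along $-\hat m$ |
| Right-angle knife-edge mirror K2 | edge parallel to $\hat z$, in the plane $x=y$ | along $\hat d$ on the track $\mathbf r\cdot\hat m=g$ |
| P3, shared by both beams | normal $\hat d$; shifts by $-D\hat z$ | same track, at height $z=0$ |
| Type-0 crystal | polar axis $\hat z$, poled along $\hat d$ | unchanged |
| 90° roof mirror | edge parallel to $\hat z$, in the plane $x=y$ | along $-\hat d$ on the track $\mathbf r\cdot\hat m=-g$ |

The reflection at K1 is purely $p$ polarized, and all later ones are purely $s$ polarized. The roof sends the $H$ beam back through the crystal and out along the $V$ arm, which closes a Sagnac loop. Lenses and dichroic mirrors sit outside the port.

We first describe one displacer of thickness $L$, whose optic axis makes an angle $\theta$ with its normal. Let $q_u$ and $q_v$ be the transverse wave numbers in and perpendicular to the plane of the optic axis. With $k_0=\omega/c$ and $\epsilon=n_o^2\sin^2\theta+n_e^2\cos^2\theta$, the normal wave number $\kappa$ of the e-wave obeys

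$$
\epsilon\kappa^2+2(n_o^2-n_e^2)\sin\theta\cos\theta\,q_u\kappa+(n_o^2\cos^2\theta+n_e^2\sin^2\theta)q_u^2+n_o^2q_v^2=n_o^2n_e^2k_0^2 .
\tag{1}
$$

Its forward solution is $\kappa=-tq_u+\bar\kappa$, where

$$
t=\frac{(n_o^2-n_e^2)\sin\theta\cos\theta}{\epsilon},\qquad
\bar\kappa=n_\theta\sqrt{k_0^2-\frac{q_u^2}{\epsilon}-\frac{q_v^2}{n_e^2}},\qquad
n_\theta=\frac{n_on_e}{\sqrt\epsilon}.
\tag{2}
$$

The plate therefore multiplies the angular spectra of the e-wave and the ordinary (o) wave by

$$
E(q_u,q_v)=\tau_e\,e^{-iDq_u}e^{iL\bar\kappa},\qquad
O(q)=\tau_o\,e^{iL\sqrt{n_o^2k_0^2-q^2}},
\tag{3}
$$

where $D=Lt$, $q^2=q_u^2+q_v^2$, and $\tau_{e,o}(\omega)$ are the transmission amplitudes. The only part of $E$ that is odd in $q_u$ is the pure translation by $D$.

We make the following assumptions.

1. In the displacers, each beam keeps its nominal o or e polarization. Stray back reflections are neglected throughout.
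2. P1 and P2 are identical, and everything after them is invariant under $\sigma$. Paired mirrors thus have equal coatings, and the nonlinear crystal is the same on both tracks. Its poling and temperature may vary arbitrarily *along* the tracks.
3. The pump is polarized along $\hat d$. The pump and collection modes at the port are invariant under $\sigma$, as round on-axis modes are.
4. The down-conversion is weak, and only co-propagating Type-0 fields are phase matched.

Let $F_j^\mu(\mathbf r)$ be the $z$ component of the field in the crystal when the mode of $j=p,s,i$ is launched into the port with polarization $\mu=H,V$. The Savart plate multiplies the two inputs by

$$
S_H=E(q_x,q_y)\,O(q),\qquad S_V=O(q)\,E(q_y,q_x).
\tag{4}
$$

These factors commute, so $S_V(q_x,q_y)=S_H(q_y,q_x)$. By assumption 3, the field leaving P2 for a $V$ input is then the mirror image of the field for an $H$ input. The remaining structure is invariant under $\sigma$, and Maxwell's equations preserve this relation. At every frequency,

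$$
F_j^V(\mathbf r)=F_j^H(\sigma\mathbf r).
\tag{5}
$$

In reciprocal media, the first-order amplitude for emitting a pair into two given modes is the overlap of the pump with those modes launched backwards [14]:

$$
A_{\mu\nu}(\omega_s,\omega_i)=C\int\chi(\mathbf r)\,\bigl(F_p^H+F_p^V\bigr)\,F_s^\mu F_i^\nu\,d^3r .
\tag{6}
$$

Here $\chi$ is the poled nonlinearity. The factor $C$ contains the pump amplitude at $\omega_p=\omega_s+\omega_i$ and does not depend on $\mu$ or $\nu$.

We substitute $\mathbf r\to\sigma\mathbf r$ in equation 6. Both $\chi$ and $F_p^H+F_p^V$ are unchanged, while $F^H$ and $F^V$ are exchanged. Hence $A_{HH}=A_{VV}\equiv A$. On either track $F^H$ and $F^V$ travel in opposite directions, so $A_{HV}$ and $A_{VH}$ describe counter-propagating pairs and vanish by assumption 4. The collected state is

$$
|\Psi\rangle\propto\bigl(|H_sH_i\rangle+|V_sV_i\rangle\bigr)\otimes\iint A(\omega_s,\omega_i)\,|\omega_s,\omega_i\rangle\,d\omega_s\,d\omega_i .
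\tag{7}
$$

This is our first result: the polarization state is a Bell state that factors out of the spectrum. The derivation uses no value of a refractive index, reflection coefficient or pump bandwidth. A uniform temperature change, with symmetric mounting, preserves the assumptions and therefore produces no phase drift.

To see what the fold achieves, consider collimated beams and a monochromatic pump. Let $\tilde\chi(\zeta)$ be the complex envelope of the poling at position $\zeta$ along the track. Let $K$ be the phase mismatch relative to the central grating vector, taken to be linear in the detuning. Because $\chi$ is real, the two directions of travel give the amplitudes $\Phi(K)=\int\tilde\chi\,e^{iK\zeta}d\zeta$ and $\Phi^*(K)$.

In a single-pass Sagnac loop, one of these belongs to $HH$ and the other to $VV$. An adjustable delay contributes a factor $e^{-2iK\zeta_0}$. The best diagonal-basis visibility over the whole spectrum is then

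$$
\mathcal V_{\rm single}=\max_{\zeta_0}\frac{\left|\int\Phi^2e^{-2iK\zeta_0}dK\right|}{\int|\Phi|^2dK}
=\max_{\zeta_0}\frac{\left|\int\tilde\chi(\zeta_0+\xi)\,\tilde\chi(\zeta_0-\xi)\,d\xi\right|}{\int|\tilde\chi|^2d\zeta}.
\tag{8}
$$

For the chirped profile $\tilde\chi=\exp[-(1-i\beta)\zeta^2/2l^2]$, the spectrum is $|\Phi|^2\propto\exp[-K^2l^2/(1+\beta^2)]$. The chirp thus broadens it by $B=\sqrt{1+\beta^2}$. The maximum in equation 8 lies at $\zeta_0=0$, and the Gaussian integrals give

$$
\mathcal V_{\rm single}=B^{-1/2}.
\tag{9}
$$

A hundredfold broadening leaves a visibility of 10%, even with otherwise perfect optics. A single-pass loop needs symmetric poling or further dispersion compensation to avoid this.

In the folded loop, both alternatives have the amplitude $A\propto e^{i\vartheta}\Phi+e^{-i\vartheta}\Phi^*$. Here $\zeta$ is measured from the rear face of the crystal, and $2\vartheta$ is the pump phase minus the signal and idler phases acquired on the way around the roof. The visibility is unity for every $B$, although the spectrum acquires fringes. Since $\tilde\chi$ vanishes for $\zeta<0$, we have $\int\Phi^2dK=2\pi\int\tilde\chi(\zeta)\tilde\chi(-\zeta)d\zeta=0$. For a lossless roof and constant $\vartheta$, the total pair rate is therefore twice the single-pass rate, whatever the value of $\vartheta$.

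## III. Spatiotemporal Walk-off Cancellation

Equation 7 guarantees the quality of the state. Efficient fiber coupling also requires that the beams stay on axis.

Let $\psi(\omega)$ be the phase of the $H$ arm minus that of the $V$ arm. The $VV$ pairs are pumped through the $H$ arm and leave through the $V$ arm, and conversely for the $HH$ pairs. When the spatial modes match, the relative phase and temporal walk-offs are

$$
\Theta=\psi(\omega_p)-\psi(\omega_s)-\psi(\omega_i),\qquad
\Delta T_{s,i}=\frac{\partial\Theta}{\partial\omega_{s,i}}=\psi'(\omega_p)-\psi'(\omega_{s,i}).
\tag{10}
$$

Any part of $\psi$ proportional to $\omega$ drops out. A difference in free-space arm length is thus harmless, as in other Sagnac sources [11].

In the two-displacer source of Ref. [1], $\psi=\pm k_0L(n_o-n_\theta)$ and the spatial walk-offs are $\Delta D_{s,i}=D(\omega_p)-D(\omega_{s,i})$. Compensators in the output beams add phases $f(\omega_s)+h(\omega_i)$, which leave $\partial^2\Theta/\partial\omega_s\partial\omega_i=\psi''(\omega_p)$ untouched. Likewise, $\Delta D_s$ depends on $\omega_i$ at fixed $\omega_s$, and no element in the signal beam can follow that dependence. No fixed wedges, however many, can therefore cancel the walk-offs for all pump and photon wavelengths.

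For our loop, we unfold the $H$ arm and let $u$ point along the local polarization. At K1 this direction turns from $\hat x$ to $\hat z$, together with the displacement made by P1. The beam meets P3 as an e-ray with the opposite walk-off direction.

Here we neglect clipping at the mirror edges and take each reflection coefficient to be constant over the angular spread of the beam. With $r(\omega)$ the product of the three reflection coefficients and $\ell$ the air path, the transfer function from the port to the crystal is

$$
\begin{aligned}
T_H&=r\,e^{i\ell\sqrt{k_0^2-q^2}}\,E(q_u,q_v)\,O(q)\,E(-q_u,q_v)\\
&=r\,\tau_e^2\,e^{i\ell\sqrt{k_0^2-q^2}}\,e^{2iL\bar\kappa}\,O(q).
\end{aligned}
\tag{11}
$$

The translation has cancelled, and $T_H$ is even in $q_u$ and $q_v$. The $V$ arm has the same factors in another order, so $T_V=T_H$.

An on-axis mode of any frequency therefore reaches the crystal centered on a track fixed by the mirrors alone. By reciprocity, light on either track leaves the port centered on the $z$ axis. Equality of the transfer functions gives $\psi\equiv0$. Our second result is

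$$
\Delta D_s=\Delta D_i=0,\qquad \Delta T_s=\Delta T_i=0\qquad\text{for all }\omega_s,\ \omega_i ,
\tag{12}
$$

and all higher orders of differential dispersion vanish as well.

Three passes per arm cannot be reduced without other kinds of element. Consider any two arms, each used by all three fields, that are built from:

- dispersion-free plane mirrors, used in pure $s$ or $p$ polarization;
- copies of one displacer at normal incidence, used in pure o or e polarization.

Suppose that the arms are separated by a pass that is e for one and o for the other. Suppose also that $D$ is not constant, and that $\omega n_o$, $\omega n_\theta$, $\omega$ and $1$ are linearly independent functions of frequency, as they are for the material of Section IV.

Each e pass shifts a ray by $\pm D$ along its own polarization. A mirror maps the shift and the polarization in the same way, up to a sign. Rays starting from fixed lines in the crystal therefore reach the port at

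$$
\mathbf r_H+m_HD(\omega)\,\hat x,\qquad \mathbf r_V+m_VD(\omega)\,\hat y ,
\tag{13}
$$

where $\mathbf r_{H,V}$ are constant and $m_{H,V}$ are the signed numbers of e passes. These positions coincide over a frequency interval only if $m_H=m_V=0$. Each arm must thus contain an even number of e passes.

If the arms differ by $\Delta N_e$ e passes, $\Delta N_o$ o passes and an air path $\delta\ell$, then

$$
\psi=k_0\,(L\,\Delta N_e\,n_\theta+L\,\Delta N_o\,n_o+\delta\ell)+\text{const}.
\tag{14}
$$

Zero temporal walk-off requires $\psi'$ to be constant, which forces $\Delta N_e=\Delta N_o=0$. The separating pass puts an e pass in one arm and an o pass in the other. Each arm therefore has at least two e passes and one o pass. Our loop attains this bound, which is our third result.

## IV. Calculations and Results

We evaluate the design for the wavelengths of Ref. [1] and its $\alpha$-BBO plate length $L=39.4$ mm, taking $\theta=45^\circ$. We use the dispersion formulas ($\lambda$ in µm)

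$$
\begin{aligned}
n_o^2&=2.67579+\frac{0.02099}{\lambda^2-0.00470}-0.00528\lambda^2,\\
n_e^2&=2.31197+\frac{0.01184}{\lambda^2-0.01607}-0.00400\lambda^2 .
\end{aligned}
\tag{15}
$$

They reproduce the spatial walk-offs of 0.10 mm and 0.17 mm calculated in Ref. [1]. Coefficients for this material differ between suppliers, which affects only the numbers in this section.

Errors in the thickness, cut angle or temperature of P3 respect the symmetry and do not affect equation 7. We consider three errors that break it:

- $\delta L$, the thickness of P1 minus that of P2;
- $\delta\theta$, the corresponding difference in cut angle;
- $\delta\gamma$, the sum of the incidence angles on the two e passes of the $H$ arm, minus the same sum for the $V$ arm. Each angle is measured toward the walk-off direction.

Equation 2 gives $dn_\theta/d\theta=-n_\theta t$. By equation 3, an incidence angle $\gamma$ adds the phase $-k_0D\gamma$. Writing $b=n_o-n_\theta$ and neglecting the dispersion of air, we obtain to first order

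$$
\psi=-k_0\left(\delta L\,b+L\,\delta\theta\,n_\theta t+L\,\delta\gamma\,t\right)+k_0\,\delta\ell .
\tag{16}
$$

We assume that the loop is aligned so that the spatial modes overlap, and that paired coatings are equal. For any function $f(\lambda)$, define the group value $f_g=f-\lambda\,df/d\lambda$, so that $d(k_0f)/d\omega=f_g/c$. Table II lists the values needed.

**Table II.** Dispersion functions from equations 2 and 15. The three group values decrease monotonically over this range.

| $\lambda$ (nm) | $t$ | $b_g$ | $(n_\theta t)_g$ | $t_g$ |
|---|---|---|---|---|
| 523.6 | 0.07741 | 0.07445 | 0.13938 | 0.08554 |
| 761.7 | 0.07511 | 0.06773 | 0.12736 | 0.07953 |
| 790.8 | 0.07495 | 0.06727 | 0.12653 | 0.07910 |
| 895.9 | 0.07449 | 0.06594 | 0.12415 | 0.07786 |
| 1260 | 0.07359 | 0.06363 | 0.12000 | 0.07564 |
| 1550 | 0.07321 | 0.06290 | 0.11869 | 0.07490 |
| 1675 | 0.07308 | 0.06272 | 0.11837 | 0.07472 |

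We take all thicknesses to agree within 10 µm, and $|\delta\theta|,|\delta\gamma|\le0.2$ mrad. This calls for plates cut from one polished slab and aligned by autocollimation.

For the signal at 790.8 nm and the idler at 1550 nm, equations 10 and 16 give $|\Delta T_s|\le0.8$ fs and $|\Delta T_i|\le1.3$ fs. For the two-displacer layout before compensation, Table II gives 0.94 ps and 1.52 ps, while Ref. [1] quotes 0.65 ps and 1.06 ps. The thickness errors leave a chromatic spatial walk-off of at most $\sqrt2\,(10\ \text{µm})(t_p-t_i)=0.06$ µm.

Now fix the pump at 523.6 nm and let the idler range over 1260–1675 nm, so that the signal spans 895.9–761.7 nm. The slope is $d\Theta/d\omega_i=\psi'(\omega_s)-\psi'(\omega_i)$, and each of its three terms is largest for the pair 761.7 nm and 1675 nm. The total excursion $W$ of $\Theta$ obeys, with lengths in µm,

$$
W\le2\pi\left(\frac1{1.260}-\frac1{1.675}\right)\bigl[10(0.00501)+7.88(0.00899)+7.88(0.00481)\bigr]<0.20\ \text{rad}.
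\tag{17}
$$

Let $\Theta_0$ be the midpoint of this range, which the pump polarization can set to zero. For any spectrum within the band, the diagonal-basis visibility satisfies

$$
\mathcal V=\langle\cos(\Theta-\Theta_0)\rangle\ge\cos(W/2)>0.995 .
\tag{18}
$$

In the two-displacer layout, the slope $cd\Theta/d\omega_i$ changes in magnitude from 91 µm to 197 µm across the same band. Taking this change to be linear in frequency, a compensator that supplies only a delay leaves $W\approx16$ rad, even with perfect parts.

The effects neglected above can be estimated as follows.

- **Clipping.** A Gaussian beam of $1/e^2$ radius $w$ loses a fraction $\frac12\operatorname{erfc}(D/w)$ at K1. This is below $10^{-8}$ for $w\le0.7$ mm. At K2 and the roof the fraction is $\frac12\operatorname{erfc}(\sqrt2g/w)$, which is below $10^{-6}$ for $g=1$ mm and $w\le0.4$ mm.
- **Astigmatism.** Expanding $\bar\kappa$ shows that the two foci are separated by $\Delta z=2Ln_\theta(n_e^{-2}-\epsilon^{-1})\approx4$ mm. The overlap with a round mode of Rayleigh length $z_R$ is $[1+(\Delta z/4z_R)^2]^{-1}$, a loss below 0.3% for $z_R\ge20$ mm. Like clipping, this affects both arms equally.
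- **Polarization leakage.** For a divergence $\alpha$, the eigenpolarizations of off-axis waves turn by about $\alpha/n_o$. The power neglected in assumption 1 is thus of order $10^{-5}$ for $\alpha=5$ mrad.
- **Counter-propagating pairs.** In periodically poled lithium niobate with the 7.1 µm period of Ref. [1], these require a grating harmonic of order about 20 or higher.

## V. Discussion and Outlook

The wedge method of Ref. [1] nulls the walk-offs at selected wavelengths and must be reset when they change. In the present scheme they vanish at all wavelengths, together with the phase drift from uniform temperature changes. One set of optics serves the three colors, where Refs. [6–8] need color-specific parts. Relative to Ref. [11], the scheme removes the inequivalence of the reflections and the limit of equation 9. For a narrowband, uniformly poled crystal we expect little gain in visibility over that design. The advantage lies in broadband, chirped or tunable operation.

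These conclusions have not been tested experimentally, and we do not claim a higher measured rate or visibility than existing sources. Multi-pair emission and detector noise are not included. The scheme also has costs:

- Each arm has three reflections, and the roof adds two.
- The crystal must be uniform across two tracks about 2 mm apart.
- The unused pump returns to the port, so the laser needs an isolator.
- The external dichroic mirrors must preserve polarization. This can be arranged with identical pairs in crossed planes of incidence, following the principle of Ref. [15].

At the 100 MHz pair rates sought for satellite links [1,2], accidental coincidences favor dividing the pairs among many wavelength channels. Equation 7 shows that a single chirped crystal in this loop would supply all such channels with the same Bell state, without any channel-specific compensation.
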